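\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\gin}{\gamma_{\rm in}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcoth}{arcoth}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp Lifshits tails for twisted waveguides]{Sharp Lifshits tails for randomly twisted waveguides of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integrated density of states $N_\gamma$ of the Dirichlet Laplacian in a tube with Anderson-type twisting $\gamma$. Kirsch, Krej\v{c}i\v{r}\'ik and Raikov found its Lifshits exponent for thin tubes. We prove their result for every bounded asymmetric cross-section and for measurable single-site twisting. Under explicit further conditions we find the leading term of $\ln N_\gamma$, including the constant. If the single-site twisting decays like $|s|^{-\alpha}$, $1<\alpha<2$, three exponents occur, namely $\frac1{2(\alpha-1)}$, $\frac1\alpha$ and $\frac12$, according to the signs of its tails and of the couplings.
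\end{abstract}

\maketitle

{\bf AMS 2020 Mathematics Subject Classification:} 82B44, 35R60, 60F10, 81Q10

{\bf Keywords:} twisted waveguide, integrated density of states, Lifshits tails, large deviations, screening

\section{Introduction}

Twisting a tube acts on the Dirichlet Laplacian as a repulsive interaction \cite{ekk}. When the twisting is random, low-lying states need long, almost untwisted stretches of the tube. Such stretches are rare, and our aim is to measure how rare.

Let $m\subset\R^2$ be a bounded domain. Rotate the section of $m\times\R$ at height $s$ by an angle $\theta(s)$, where
\begin{equation}\label{gam}
\dot\theta(s)=\gamma(s)=\sum_{k\in\Z}\lambda_kw(s-k),\qquad |w(s)|\le C(1+|s|)^{-\alpha},\quad\alpha>1 .
\end{equation}
The single-site twisting $w$ is real, measurable, and not zero almost everywhere. The couplings $\lambda_k$ are independent with a common law $P_0$, whose support is compact and contains $0$ and at least one other point. Let $\mu_1$ and $\varphi_1$ be the first Dirichlet eigenvalue and the normalized positive eigenfunction of $m$. We suppose that
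\[
\T:=\|\partial_\tau\varphi_1\|_{{\rm L}^2(m)}\ne0,\qquad\partial_\tau:=x_1\partial_2-x_2\partial_1 .
\]
This asymmetry condition is necessary for a Lifshits tail \cite{kkr}. These assumptions are in force throughout.

Denote by $N_\gamma$ the integrated density of states (IDS) of the Dirichlet Laplacian in the twisted tube. We put $\cN(E):=N_\gamma(\mu_1+E)$ and define the Lifshits exponent
\[
\varkappa:=-\lim_{E\downarrow0}\frac{\ln|\ln\cN(E)|}{\ln E}.
\]

Kirsch, Krej\v{c}i\v{r}\'ik and Raikov \cite[Theorems 4.2, 4.4, 4.5]{kkr} proved that $\varkappa=\frac12$ if $\alpha\ge2$, and that $\varkappa=\frac1{2(\alpha-1)}$ if $\alpha<2$, $\lambda_0\ge0$ and $w\ge c(1+|s|)^{-\alpha}$. They compare $\cN$ with the IDS of 1D Schr\"odinger operators, in particular those with squared potentials studied in \cite{kr}. The comparison requires a thin tube and $w\in C^1$. It also requires either that $\dot\gamma/\gamma$ be bounded, or that $w$ have compact support, with sign conditions if its translates overlap. To our knowledge these are the best results available for this model. For Lifshits tails in other random waveguides, see \cite{klst,acnt}.

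Exact leading terms are known for Schr\"odinger operators with non-negative Poisson potentials of fast, slow and critical decay \cite{dv,pastur,okura}, and for non-negative alloy-type potentials with compactly supported single-site term \cite{kpp}. Those operators are monotone in the disorder, whereas the twisted waveguide is not.

Our results on the exponent can be summarized as follows.

\begin{theorem}\label{main}
Let $P_0([-\eps,\eps])\ge c\eps^\kappa$ for some $c,\kappa>0$ and all small $\eps>0$.\\
{\rm (i)} If $\alpha\ge2$, then $\varkappa=\frac12$.\\
{\rm (ii)} If $\alpha<2$, $\lambda_0\ge0$ and $w(s)\ge c(1+|s|)^{-\alpha}$, then $\varkappa=\frac1{2(\alpha-1)}$.\\
{\rm (iii)} Let $\alpha<2$ and $w(s)=c_\pm|s|^{-\alpha}+o(s^{-2})$ as $s\to\pm\infty$, with $c_+c_-\ne0$. If $\lambda_0$ takes both signs, then $\varkappa=\frac12$. If $\lambda_0\ge0$ and $\sum_kw(\cdot-k)$ is not a.e.\ constant, then
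\[
\varkappa=\frac1{2(\alpha-1)}\quad\text{for }c_+c_->0,\qquad\varkappa=\frac1\alpha\quad\text{for }c_+c_-<0 .
\]
\end{theorem}

Parts (i) and (ii) give the conclusions of \cite{kkr} with no thinness, smoothness, support or logarithmic-derivative condition. Part (iii) shows that the sign conditions in (ii) cannot be dropped.

Theorem \ref{main} follows from the more precise Theorems \ref{short}, \ref{one} and \ref{two}. Together with Theorem \ref{crit}, these also give the leading term of $\ln\cN$. With $G(\eps):=-\ln P_0([-\eps,\eps])$, and under the hypotheses stated there,
\[
-\ln\cN(E)\sim
\begin{cases}
\pi E^{-1/2}G(\sqrt E),&\alpha>2,\\
C_1E^{-1/(2(\alpha-1))},&\alpha<2,\ \lambda_0\ge0,\ w\ge0,\\
C_2E^{-1/\alpha},&\alpha<2,\ \lambda_0\ge0,\ w\text{ odd},\\
E^{-1/2}\big(\pi G(\sqrt E)+(1-\frac\alpha2)\cS|\ln E|\big),&\alpha<2,\ \lambda_0\text{ of both signs}.
\end{cases}
\]
The constants $C_1,C_2$ are explicit. In the last case distant couplings screen the slowly decaying tails, at a cost $\cS$ given by an extremal problem for functions with a spectral gap. We do not determine the leading term for $w$ violating the non-degeneracy conditions of Section \ref{s2} (except in the second case), nor for general sign-changing $w$ when $\alpha<2$ and $\lambda_0\ge0$.

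The article is organized as follows. Section \ref{s2} contains the definitions and the known tools. In Section \ref{s3} we describe the configurations which carry a low-lying state. We use a compactness argument in which the energy, rather than the thickness, is the small parameter. Section \ref{s4} contains the main theorems and their proofs.

\section{Definitions and preliminary results}\label{s2}

We work on the compact space $\Omega=(\supp P_0)^\Z$ with the product measure $\PP$. The function $\gamma$ is bounded uniformly in $\lambda\in\Omega$, and depends continuously on $\lambda$, locally uniformly in $s$. Let $[\lambda^-,\lambda^+]$ be the convex hull of $\supp P_0$, and $\bar\lambda:=\EE\lambda_0$. Changing the signs of both $\lambda$ and $w$ if necessary, we may assume that $P_0$ is either {\em one-sided} ($\lambda^-=0$) or {\em two-sided} ($\lambda^-<0<\lambda^+$).

After straightening the tube (see \cite{kkr}), the Laplacian becomes the operator $H_\gamma$ with quadratic form
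\[
Q_\gamma[u]=\int\big(|\nabla_tu|^2+|D_\gamma u|^2\big)dx,\qquad\nabla_t=(\partial_1,\partial_2),\quad D_\gamma=\partial_3+\gamma(x_3)\partial_\tau,
\]
on ${\rm H}^1_0(m\times\R)$. Let $H_{\gamma,\ell}$ be generated by the same form on ${\rm H}_0^1(m\times(-\ell,\ell))$, and set $e(\ell):=\inf\sigma(H_{\gamma,\ell})-\mu_1$. By superadditivity, the IDS is given by
\begin{equation}\label{ids}
N_\gamma(E)=\lim_{\ell\to\infty}\frac{\EE\,{\rm Tr}\,{\bf 1}_{(-\infty,E)}(H_{\gamma,\ell})}{2\ell}
=\sup_{\ell\in\N}\frac{\EE\,{\rm Tr}\,{\bf 1}_{(-\infty,E)}(H_{\gamma,\ell})}{2\ell}.
\end{equation}

Note that $G(\eps)\uparrow G(0)\in(0,\infty]$ as $\eps\downarrow0$. We call $G$ slowly varying if $G(2\eps)/G(\eps)\to1$. Put
\[
K(s):=c_\pm|s|^{-\alpha}\ \ (\pm s>0),\qquad Z(s,\xi):=\sum_ke^{ik\xi}w(s-k).
\]
Let $\Xi=\{0\}$ if $P_0$ is one-sided, and $\Xi=[-\pi,\pi]$ if it is two-sided. The following conditions are assumed only where indicated:
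\begin{itemize}
\item[(G)] $\eps^\delta G(\eps)\to0$ as $\eps\downarrow0$, for every $\delta>0$;
\item[(T)] $w(s)=K(s)+o(s^{-2})$ as $|s|\to\infty$;
\item[(N$_0$)] for no $\xi\in\Xi$ does $Z(\cdot,\xi)$ vanish a.e.;
\item[(N$_1$)] for no $\xi\in\Xi$ is $Z(\cdot,\xi)$ a.e.\ constant.
\end{itemize}

{\em Remark}: Let $\hat w(\xi)=\int e^{-is\xi}w(s)ds$. The periodic function $e^{-is\xi}Z(s,\xi)$ has Fourier coefficients $\hat w(\xi+2\pi n)$. Hence (N$_0$) and (N$_1$) hold whenever $\hat w$ has no zero outside the origin. The functions $(1+s^2)^{-\alpha/2}$ and $s(1+s^2)^{-(\alpha+1)/2}$ have this property and satisfy (T).\\

Let $\mathcal W$ be the convolution algebra of sequences $d(j)=O(j^{-2})$, and write $\hat d(\xi)=\sum_jd(j)e^{-ij\xi}$. We need the following case of Jaffard's theorem.

\begin{lemma}[\cite{jaffard}]\label{wiener}
If $d\in\mathcal W$ and $\hat d$ has no zeros, then $1/\hat d=\hat e$ for some $e\in\mathcal W$.
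\end{lemma}

Next, let $\Lambda(t)=\ln\EE e^{t\lambda_0}$ and $\Lambda^*(x)=\sup_t(tx-\Lambda(t))$. The convex function $\Lambda^*$ vanishes only at $\bar\lambda$. On compact subsets of $(\lambda^-,\lambda^+)$ it is smooth and comparable to $(x-\bar\lambda)^2$. Equip
\[
\mathcal A:=\{a\in{\rm L}^\infty(\R):\lambda^-\le a\le\lambda^+\}
\]
with the weak-$*$ topology, in which it is compact and metrizable. The {\em profile} of $\lambda$ at scale $R$ is $a_R(y):=\lambda_{\lfloor Ry\rfloor}$. Convergence in $\mathcal A$ means locally uniform convergence of primitives, so Mogulskii's theorem and a projective limit give the following.

\begin{pr}[{\cite[Theorems 5.1.2 and 4.6.1]{dz}}]\label{ldp}
As $R\to\infty$, $a_R$ satisfies the large deviation principle in $\mathcal A$ with speed $R$ and lower semicontinuous rate function $\cI(a)=\int_\R\Lambda^*(a(y))dy$. The same holds for bounded i.i.d.\ vectors in place of $\lambda_k$.
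\end{pr}

We use the upper bound in the following form. Let $A_\eps\subset\Omega$ be events, and $R=R(\eps)\to\infty$. Let $\mathcal L$ be the closed set of all limits of $a_R$ along sequences $\eps\downarrow0$, $\lambda\in A_\eps$. For small $\eps$, the profiles of all $\lambda\in A_\eps$ lie in any given neighbourhood of $\mathcal L$. Hence
\begin{equation}\label{ld}
\limsup_{\eps\downarrow0}R^{-1}\ln\PP(A_\eps)\le-\min_{\mathcal L}\cI .
\end{equation}
The right-hand side is negative unless $\mathcal L$ contains the constant $\bar\lambda$.

\begin{lemma}\label{var}
Let $P_0$ be one-sided, assume {\rm (G)}, and let $\beta>1$. Then $\Theta_\beta:=-\int_0^\infty\Lambda(-y^{-\beta})dy\in(0,\infty)$. If $\varrho(y)=\varrho_\pm|y|^{-\beta}$ for $\pm y>0$, with $\varrho_\pm>0$, then for $D>0$
\[
\min\Big\{\cI(a):\int a\varrho\le D\Big\}=(\beta-1)\Big(\frac{(\varrho_+^{1/\beta}+\varrho_-^{1/\beta})\Theta_\beta}{\beta}\Big)^{\frac\beta{\beta-1}}D^{-\frac1{\beta-1}} .
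\]
The minimum is attained at $a=\Lambda'(-t\varrho)>0$ for some $t>0$.
\end{lemma}

\begin{proof}
The first claim follows from $0<-\Lambda(-t)\le\min\{\lambda^+t,1+G(1/t)\}$. By scaling, $-\int\Lambda(-t\varrho)=Yt^{1/\beta}$ with $Y=(\varrho_+^{1/\beta}+\varrho_-^{1/\beta})\Theta_\beta$. So $\cI(a)\ge Yt^{1/\beta}-t\int a\varrho$, with equality for $a=\Lambda'(-t\varrho)$. Differentiation in $t$ shows that this $a$ has $\int a\varrho=\beta^{-1}Yt^{1/\beta-1}$. Choose $t$ so that this number equals $D$.
\end{proof}

\section{Estimates of $N_\gamma$ in terms of small deviations of the twisting}\label{s3}

Fix $B\ge2$ and introduce the closed event
\[
A_\eps:=\{\lambda\in\Omega:e(B/\eps)\le\eps^2\}.
\]

\begin{pr}\label{brack}
{\rm (i)} For $\ell\in\N$ we have $\cN(E)\ge(2\ell)^{-1}\PP(e(\ell)<E)$, and
\begin{equation}\label{trial}
e(\ell)\le\int(f'^2+\T^2\gamma^2f^2)ds\quad\text{for real }f\in{\rm H}_0^1(-\ell,\ell),\ \|f\|=1 .
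\end{equation}
{\rm (ii)} For small $\eps$ we have $\cN\big((1-3B^{-2})\eps^2\big)\le C\,\PP(A_\eps)$.
\end{pr}

\begin{proof}
Part (i) follows from \eqref{ids} and the trial function $\varphi_1\otimes f$, as in \cite{kkr}.

For (ii), let $\ell=\lfloor B/\eps\rfloor$. Let $\zeta_j(s)=\cos\frac{\pi(s-j\ell)}{2\ell}$ for $|s-j\ell|\le\ell$, and $\zeta_j=0$ elsewhere. Then $\sum\zeta_j^2=1$ and
\[
Q_\gamma[u]=\sum_jQ_\gamma[\zeta_ju]-\frac{\pi^2}{4\ell^2}\|u\|^2,\qquad\frac{\pi^2}{4\ell^2}\le\frac{3\eps^2}{B^2}.
\]
By the mini-max principle and stationarity, the left-hand side in (ii) is at most $\ell^{-1}\EE\,{\rm Tr}\,{\bf 1}_{(-\infty,\mu_1+\eps^2)}(H_{\gamma,\ell})$. The trace vanishes outside $A_\eps$. It never exceeds $C\ell$, since $Q_\gamma[u]\ge c\|\nabla u\|^2$.
\end{proof}

All upper bounds on $\cN$ below come from (ii); for the sharp ones we let $B\to\infty$ at the end. By a {\em low sequence} we mean a sequence $\eps\downarrow0$ together with configurations $\lambda\in A_\eps$. We omit the index and pass to subsequences freely. We write $\phi_j:=\phi(\cdot-j)$.

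\begin{pr}\label{limit}
Every low sequence has a subsequence for which there exist an open interval $J\subset(-B,B)$, a real $0\ne F\in{\rm H}_0^1(J)$ and $g\in{\rm L}^2_{\rm loc}(J)$ such that:\\
{\rm (a)} $\int_J(F'^2+\T^2g^2F^2)\le\int_JF^2$, and in particular $|J|\ge\pi$;\\
{\rm (b)} $g_\eps(x):=\eps^{-1}\gamma(x/\eps)\to g$ as distributions on $J$;\\
{\rm (c)} $\sum_{j\in I/\eps}|\int\gamma\phi_j|^2=O(\eps)$ for all compact $I\subset J$ and $\phi\in C_0^\infty(\R)$.
\end{pr}

\begin{proof}
Let $u$ be a real normalized ground state of $H_{\gamma,B/\eps}$. Write $u=\varphi_1\otimes f+v$ with $\langle v(\cdot,s),\varphi_1\rangle=0$, the scalar product being that of ${\rm L}^2(m)$. With $\mu_2>\mu_1$ the second eigenvalue of $m$, we have
\[
(\mu_2-\mu_1)\|v\|^2+\|D_\gamma u\|^2\le\eps^2 .
\]
Since $\partial_\tau$ is antisymmetric on ${\rm H}_0^1(m)$, the function $\chi:=\partial_\tau\varphi_1$ is orthogonal to $\varphi_1$. Choose a real normalized $\psi\in{\rm H}_0^1(m)$ with $\psi\perp\varphi_1$ and $t:=\langle\chi,\psi\rangle>0$. By density, $t$ can be taken arbitrarily close to $\T$. Put $p=\langle v,\psi\rangle$ and $r=p'+t\gamma f$. Then
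\begin{equation}\label{modes}
\langle D_\gamma u,\varphi_1\rangle=f'-\gamma\langle v,\chi\rangle,\qquad
\langle D_\gamma u,\psi\rangle=r-\gamma\langle v,\partial_\tau\psi\rangle .
\end{equation}
Hence $\|f'\|+\|p\|+\|r\|=O(\eps)$ and $\|f\|\to1$. So $F_\eps(x):=\eps^{-1/2}f(x/\eps)$ converges, uniformly and weakly in ${\rm H}_0^1(-B,B)$, to some $F$ with $\|F\|=1$. Let $U=\{F\ne0\}$, and let $I\subset U$ be compact.

On the supports of $\phi_j$, $j\in I/\eps$, we have $|f|\ge c\sqrt\eps$. Multiplying $t\gamma f=r-p'$ by $\phi_j/f$, we get
\[
t\int\gamma\phi_j=\int\frac{r\phi_j+p\phi_j'}f-\int\frac{p\phi_jf'}{f^2}.
\]
As $\|f'\|=O(\eps)$, this gives $|\int\gamma\phi_j|^2\le C\eps^{-1}\int_{\supp\phi_j}(r^2+p^2)$. Summation over $j$ proves (c) for every compact $I\subset U$.

Next we claim that $\|\gamma\|_{{\rm L}^\infty(I/\eps)}\to0$. Let $j_\eps$ be any integers within distance $1$ of $I/\eps$. By compactness of $\Omega$, a subsequence of $\gamma(\cdot+j_\eps)$ converges locally uniformly. By (c), its limit vanishes as a distribution, hence a.e. This proves the claim.

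Thus the terms containing $\gamma\langle v,\cdot\rangle$ in \eqref{modes} are $o(\eps)$ in ${\rm L}^2(I/\eps)$. With $r_\eps(x)=\eps^{-3/2}r(x/\eps)$, Bessel's inequality yields
\begin{equation}\label{bessel}
\int_I(F_\eps'^2+r_\eps^2)\le1+o(1).
\end{equation}
Moreover $tg_\eps F_\eps=r_\eps-p_\eps'$, where $p_\eps(x)=\eps^{-1/2}p(x/\eps)\to0$ in ${\rm L}^2$, and $r_\eps$ is bounded in ${\rm L}^2$. For $\zeta\in C_0^\infty(U)$, test this identity with $\zeta/F_\eps$, which is bounded in ${\rm H}^1$. We obtain
\[
t\int g_\eps\zeta=\int r_\eps\zeta/F+o(1).
\]
Applied to one $\psi$, this shows that a subsequence of $g_\eps$ converges on $U$ to some $g\in{\rm L}^2_{\rm loc}(U)$. It then shows that $r_\eps\rightharpoonup tgF$ in ${\rm L}^2(U)$ for every $\psi$. Pass to the limit in \eqref{bessel}, and let $I\uparrow U$ and $t\to\T$. We get $\int_U(F'^2+\T^2g^2F^2)\le1=\int_UF^2$. Hence (a) holds on some component $J$ of $U$.
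\end{proof}

For real $\phi\in C_0^\infty(\R)$ put $d_\phi(j)=\int w\phi_j$. Then
\begin{equation}\label{dphi}
\int\gamma\phi_j=(d_\phi*\lambda)(j),\qquad\hat d_\phi(\xi)=\int Z(s,\xi)\phi(s)ds .
\end{equation}
These identities allow us to pass from $\gamma$ to the couplings.

\begin{pr}\label{deconv}
Assume either $\alpha\ge2$ and {\rm (N$_0$)}, or {\rm (T)} and {\rm (N$_1$)}. Then, in Proposition \ref{limit}, $\sum_{k\in I/\eps}\lambda_k^2=O(\eps)$ for every compact $I\subset J$.
\end{pr}

\begin{proof}
By \eqref{dphi} and compactness of $\Xi$, there are finitely many test functions whose sequences $d_i$ satisfy $\Sigma:=\sum_i|\hat d_i|^2>0$ on $\Xi$. Under (T) and (N$_1$) we choose them with integral zero. In both cases, $d_i\in\mathcal W$.

Choose a sequence $p\ge0$ with $p(0)>0$ and smooth $\hat p$, and a smooth periodic $\rho\ge0$, such that $\hat p\rho=0$ and $\Sigma+\rho>0$. For two-sided $P_0$ take $\hat p=1$, $\rho=0$. For one-sided $P_0$ take for $\hat p$ the convolution square of an even bump function supported near $0$. In either case, $p(0)|\lambda_k|\le|(p*\lambda)(k)|$.

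By Lemma \ref{wiener}, the formula $\hat e_i=\hat p\,\overline{\hat d_i}/(\Sigma+\rho)$ defines $e_i\in\mathcal W$, and
\[
p*\lambda=\sum_ie_i*(d_i*\lambda).
\]
Let $I'\subset J$ be a compact neighbourhood of $I$. By (c), the part of $d_i*\lambda$ on $I'/\eps$ has $\ell^2$-norm $O(\sqrt\eps)$. The remaining part is bounded, so it contributes $O(\eps)$ at each of the $O(1/\eps)$ sites of $I/\eps$.
\end{proof}

Suppose that Proposition \ref{deconv} applies and that (T) holds. For an open interval $J'\Subset J$ set
\[
\gin(s):=\sum_{k\in J'/\eps}\lambda_kw(s-k),\qquad\Phi(s):=\sum_{k\notin J'/\eps}\lambda_kK(s-k).
\]
By (T) and the Schur test, for each compact $I\subset J'$,
\begin{equation}\label{split}
\gamma=\gin+\Phi+o(\eps)\ \text{ uniformly on }I/\eps,\qquad\|\gin\|_{{\rm L}^2(\R)}^2=O(\eps).
\end{equation}

For $\delta\in(0,1)$, fix a finite family $\mathcal F_\delta$ of compact subintervals of $(-B,B)$ of length $\pi-\delta$, such that each open subinterval of length at least $\pi$ contains one of them.

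\begin{cor}\label{inner}
Under the hypotheses of Proposition \ref{deconv}, for each $\delta\in(0,1)$ there is $C$ with the following property. For small $\eps$, $A_\eps$ is contained in an event $A_\eps^{\rm in}$ which depends only on the $\lambda_k$ with $|k|\le B/\eps$ and satisfies
\[
\ln\PP(A_\eps^{\rm in})\le-(\pi-2\delta)\eps^{-1}G(C\eps).
\]
\end{cor}

\begin{proof}
Let $A_\eps^{\rm in}=\bigcup_{I\in\mathcal F_\delta}\{\sum_{k\in I/\eps}\lambda_k^2\le C'\eps\}$. For large $C'$ and small $\eps$ it contains $A_\eps$, since otherwise some low sequence would contradict Proposition \ref{deconv}.

Let $I/\eps$ contain $\nu$ integers, and let $\eta>0$. On the event corresponding to $I$, at most $\eta\nu$ of these sites have $|\lambda_k|>C\eps$, if $C=C(\eta)$ is large. So its probability is at most $\binom\nu{\lfloor\eta\nu\rfloor}e^{-(1-\eta)\nu G(C\eps)}$. As $G(0)>0$, it suffices to take $\eta$ small.
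\end{proof}

For the matching lower bound, put $\ell=\lceil(\frac\pi2+\delta)/\eps\rceil$, $L=\lceil(1+\delta)\ell\rceil$, and
\begin{equation}\label{O}
O_\eps:=\Big\{\sup_{|s|\le\ell}\Big|\sum_{|k|>L}\lambda_kw(s-k)\Big|\le\delta\eps\Big\}.
\end{equation}
If $O_\eps$ occurs and $|\lambda_k|\le\delta\eps$ for $|k|\le L$, then $|\gamma|\le C\delta\eps$ on $(-\ell,\ell)$, with $C$ independent of $\delta$. By \eqref{trial}, $e(\ell)\le((1+2\delta/\pi)^{-2}+C\delta^2)\eps^2<\eps^2$ for small $\delta$. Therefore
\begin{equation}\label{lower}
\ln\cN(\eps^2)\ge-(2L+1)G(\delta\eps)+\ln\PP(O_\eps)-\ln2\ell .
\end{equation}

\section{Lifshits tails for the operator $H_\gamma$}\label{s4}

All statements in this section refer to $E\downarrow0$. For $a\in\mathcal A$ we write
\[
\Psi_a(x):=\int_{|y|>1}a(y)K(x-y)dy,\qquad|x|<1 .
\]

\subsection{Single-site twisting of fast or critical decay}

\begin{theorem}\label{short}
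{\rm (i)} There is $c>0$ such that $\ln\cN(E)\le-cE^{-1/2}$. If $\alpha\ge2$, or if $\alpha\ge\frac32$ and $\bar\lambda=0$, then also $\ln\cN(E)\ge-CE^{-1/2}G(c\sqrt E)$; thus $\varkappa=\frac12$ under {\rm (G)}.\\
{\rm (ii)} Let $\alpha\ge2$ and assume {\rm (N$_0$)}. Suppose that $w(s)=o(s^{-2})$ or $G(0)=\infty$. Then for every $\delta\in(0,1)$ there is $C$ such that
\[
-(\pi+\delta)E^{-1/2}G(\sqrt E/C)\le\ln\cN(E)\le-(\pi-\delta)E^{-1/2}G(C\sqrt E).
\]
In particular, $\ln\cN(E)\sim-\pi E^{-1/2}G(\sqrt E)$ if $G$ is slowly varying.
\end{theorem}

{\em Remarks}: (i) If $P_0([-\eps,\eps])=\eps^{\kappa+o(1)}$ with $\kappa>0$, the leading term in (ii) is $-\frac{\pi\kappa}2E^{-1/2}|\ln E|$. If $G(\eps)=\eps^{-b+o(1)}$, then (ii) gives $\varkappa=\frac{1+b}2$.\\
(ii) Condition (N$_0$) cannot be omitted. For $w={\bf 1}_{[0,1)}-{\bf 1}_{[1,2)}$, the law $p\delta_0+(1-p)\delta_1$ and its translate by $-1$ give the same $\gamma$, but different values of $G(0)$ if $p\ne\frac12$.

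\begin{proof}[Proof of Theorem \ref{short}]
(i) Choose $\phi$ with $d:=d_\phi\ne0$, and let $X_I=\sum_{j\in I/\eps}(d*\lambda)(j)^2$. By Proposition \ref{limit}, $A_\eps\subset\bigcup_{I\in\mathcal F_{1/2}}\{X_I\le1\}$ for small $\eps$. We now use McDiarmid's inequality as in \cite{kr}. Each term of $X_I$ has mean at least ${\rm Var}(\lambda_0)\|d\|_{\ell^2}^2$, so $\EE X_I\ge c/\eps$. Changing $\lambda_k$ alters $X_I$ by at most $\sigma_k=C\sum_{j\in I/\eps}|d(j-k)|$, and $\sum\sigma_k^2=O(1/\eps)$ since $d\in\ell^1$. Hence
\[
\PP(X_I\le1)\le2\exp\Big(-2(\EE X_I-1)^2\Big/\sum\sigma_k^2\Big)\le e^{-c/\eps}.
\]

For the lower bound, either hypothesis gives $\EE(\sum_{|k|>2\ell}\lambda_kw(s-k))^2\le C\ell^{-2}$ for $|s|\le\ell$. Condition on $|\lambda_k|\le1/\ell$ for $|k|\le2\ell$. By Markov's inequality, $\int_{-\ell}^\ell\gamma^2\le C/\ell$ with probability at least $\frac12$, and then $e(\ell)\le C\ell^{-2}$ by \eqref{trial}. Take $\ell$ to be a large multiple of $E^{-1/2}$.

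(ii) The upper bound follows from Corollary \ref{inner}. For the lower bound we use \eqref{lower}. If $w=o(s^{-2})$, then $O_\eps=\Omega$ for small $\eps$. In general, $O_\eps$ occurs if $|\lambda_k|\le\eta$ for $L<|k|\le L/\eta$, with $\eta=\eta(\delta)$ small. So $\ln\PP(O_\eps)=O(1/\eps)$, which is negligible when $G(0)=\infty$.
\end{proof}

At the critical decay, with an atom at the origin, the tails of $w$ enter the constant.

\begin{theorem}\label{crit}
Let $\alpha=2$ and $G(0)<\infty$, and assume {\rm (T)} and {\rm (N$_0$)}. Let $e_a$ be the infimum of $\int(F'^2+\T^2\Psi_a^2F^2)$ over normalized $F\in{\rm H}_0^1(-1,1)$. Then $\ln\cN(E)\sim-\mathcal VE^{-1/2}$, where
\[
\mathcal V=\inf_{a\in\mathcal A}\sqrt{e_a}\,\Big(2G(0)+\int_{|y|>1}\Lambda^*(a)\Big)\in[\pi G(0),\infty).
\]
\end{theorem}

\begin{proof}
Since $|\Psi_a(x)|\le C/(1-|x|)$, Hardy's inequality allows us to compute $e_a$ with $F\in C_0^\infty(-1,1)$. Fix $a$, equal to $\bar\lambda$ on $(-1,1)$, and a number $\tau>\sqrt{e_a}$. Choose such an $F$ with energy below $\tau^2$, and let $R=\tau/\eps$. Require that $\lambda_k=0$ for $|k|\le R$, and that $R\sum_{|k|>R}\lambda_kw(Rx-k)$ be uniformly close to $\Psi_a(x)$ on $\supp F$. Then the trial function $F(s/R)$ gives $e(\lceil R\rceil)<\eps^2$. The two requirements are independent, and the second holds when $R$ is large and $a_R$ is near $a$. Proposition \ref{ldp} gives $\liminf\eps\ln\cN(\eps^2)\ge-\tau(2G(0)+\cI(a))$, which proves the lower bound.

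For the upper bound, let $p_\eps=\eps+\PP(0<|\lambda_0|\le\sqrt\eps)$ and $\delta_\eps=|\ln p_\eps|^{-1/2}$; both tend to zero. Remove from $A_\eps$ the event that more than $\delta_\eps/\eps$ of the sites $|k|\le B/\eps$ have $0<|\lambda_k|\le\sqrt\eps$. Its probability is at most $2^{2B/\eps+1}p_\eps^{\delta_\eps/\eps}$, which is $o(e^{-C/\eps})$ for every $C$.

Along a low sequence in the remaining event, Proposition \ref{deconv} shows that only $o(1/\eps)$ of the $\lambda_k$, $k\in J'/\eps$, are non-zero. By the Cauchy--Schwarz inequality, $\sum_{k\in J'/\eps}|\lambda_k|\to0$. So $\eps^{-1}\gin(\cdot/\eps)\to0$ in ${\rm L}^1$. Let $(a,a_2)$ be a limit profile of the vectors $(\lambda_k,\lambda_k^2)$ at scale $1/\eps$. Both components vanish on $J$, and \eqref{split} gives $g(x)=\int_{\R\setminus J}a(y)K(x-y)dy$.

The Cram\'er function of $(\lambda_0,\lambda_0^2)$ is at least $G(0)$ at the origin, and everywhere at least $\Lambda^*$ of the first coordinate. So the rate of $(a,a_2)$ is at least $G(0)|J|+\int_{\R\setminus J}\Lambda^*(a)$. Mapping $J$ affinely onto $(-1,1)$ and using (a), we see that this is at least $\mathcal V$. Now apply \eqref{ld}.
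\end{proof}

\subsection{Single-site twisting of slow decay: one-sided couplings}

\begin{theorem}\label{one}
Let $1<\alpha<2$, let $P_0$ be one-sided, and assume {\rm (G)}.\\
{\rm (i)} If $w\ge0$ and $|s|^\alpha w(s)\to c_\pm>0$ as $s\to\pm\infty$, then
\[
\ln\cN(E)\sim-(\alpha-1)\Big(\frac{(c_+^{1/\alpha}+c_-^{1/\alpha})\Theta_\alpha}\alpha\Big)^{\frac\alpha{\alpha-1}}\Big(\frac{\T^2}E\Big)^{\frac1{2(\alpha-1)}} .
\]
The relation $-\ln\cN(E)\asymp E^{-1/(2(\alpha-1))}$ holds whenever $w\ge0$ and $\liminf_{|s|\to\infty}|s|^\alpha w(s)>0$. It also holds under {\rm (T)} and {\rm (N$_1$)} with $c_+c_->0$.\\
{\rm (ii)} Under {\rm (T)} and {\rm (N$_1$)} with $c_+c_-<0$, we have $-\ln\cN(E)\asymp E^{-1/\alpha}$. If moreover $w$ is odd, then
\[
\ln\cN(E)\sim-\alpha\Big(\frac{2\Theta_{\alpha+1}}{\alpha+1}\Big)^{\frac{\alpha+1}\alpha}\Big(\frac{\alpha|c_+|\T}E\Big)^{\frac1\alpha}.
\]
\end{theorem}

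\begin{proof}
In case (i) put $R=\eps^{-1/(\alpha-1)}$ and $\varrho(y)=|K(-y)|$. If $w$ is only comparable to $|s|^{-\alpha}$ at infinity, we take $c_\pm=1$ here. In case (ii) put $R=\eps^{-2/\alpha}$ and $\varrho(y)=|K'(-y)|$. In both cases $\eps R\to\infty$ like a power of $1/\eps$. The two asserted constants are the minima in Lemma \ref{var} for $D=1/\T$.

For $\eta\in(0,1)$ let
\[
D_\eta:=R^{-1}\sum_{|k|>\eta R}\lambda_k\varrho(k/R)=\int_{|y|>\eta}a_R\varrho+o(1).
\]
For $s=O(1/\eps)$ we have, in cases (i) and (ii) respectively,
\begin{equation}\label{far}
\begin{split}
\sum_{|k|>\eta R}\lambda_k|K(s-k)|&=(D_\eta+o(1))\eps,\\
\sum_{|k|>\eta R}\lambda_k|K'(s-k)|&=(D_\eta+o(1))\eps^2 .
\end{split}
\end{equation}

{\em Upper bounds.} Take a low sequence with limit profile $a$, and let $D=\int a\varrho\in[0,\infty]$. The constant profile $\bar\lambda>0$ has $D=\infty$. By \eqref{ld}, it therefore suffices to show $D<\infty$ for the order estimates, and $\T D\le1$ for the sharp ones.

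If $w\ge0$ and $w\sim K$ at infinity, then \eqref{far} with $\eta\downarrow0$ gives $g\ge D$. So $\T D\le1$ by (a). If $w\ge0$ is only comparable to $K$ at infinity, we get $g\ge cD$, whence $D<\infty$.

Under (T) and (N$_1$) we use \eqref{split}. The functions $\eps^{-1}\gin(\cdot/\eps)$ are bounded in ${\rm L}^2$, so a subsequence of $\eps^{-1}\Phi(\cdot/\eps)$ converges to a distribution $\tilde g$ on $J'$. In case (i) the function $K$ has constant sign, and in case (ii) so does $K'$. Hence \eqref{far} gives $\pm\tilde g\ge D$, respectively $\pm\tilde g'\ge D$, for a suitable sign. In particular, $D<\infty$.

If $w$ is odd, then $\int w=0$. Since $\sum_{k\in J'/\eps}|\lambda_k|=O(1)$, every test function $\zeta$ satisfies
\[
\int\eps^{-1}\gin(x/\eps)\zeta(x)dx=\sum_{k\in J'/\eps}\lambda_k\int w(s)\big(\zeta(\eps k+\eps s)-\zeta(\eps k)\big)ds\to0 .
\]
Thus $\tilde g=g$, and $\pm g'\ge D$ on $J$. It follows that $|g(x)|\ge D|x-x_0|$ on $J$ for some $x_0$. The oscillator $-\frac{d^2}{dx^2}+\T^2D^2(x-x_0)^2$ has ground-state energy $\T D$, so (a) gives $\T D\le1$.

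{\em Lower bounds.} Let $\ell=\lceil B/\eps\rceil$, and fix $q\ge3$ with $(\eps R)^{-q}=o(\eps)$. We always impose
\begin{equation}\label{core}
\lambda_k\le\big((1+|k|)/R\big)^q,\qquad|k|\le\eta R .
\end{equation}
The logarithm of the probability of \eqref{core} is at least $-2R\int_0^{2\eta}G(y^q)dy$. By (G), this integral tends to $0$ with $\eta$. On this event the sites $|k|\le2\ell$ contribute $o(\eps)$ to $\gamma$.

In case (i), the sites $2\ell<|k|\le\eta R$ contribute at most $C\eta\eps$ on $(-\ell,\ell)$. Fix $D<1/\T$ and impose the independent condition $D_\eta<D$. It holds when $a_R$ is near the minimizer in Lemma \ref{var}. By Proposition \ref{ldp}, its cost is at most $R$ times the minimum there, up to $o(R)$. If $w\sim K$, then \eqref{far} and \eqref{trial} give
\[
e(\ell)\le\Big(\frac{\pi^2}{4B^2}+\T^2(D+C\eta+o(1))^2\Big)\eps^2<\eps^2
\]
for large $B$ and small $\eta$. Let $\eta\downarrow0$ and $D\uparrow1/\T$. If only $|w|\le C|K|$ is known, the same argument works with a small $D$.

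In case (ii) put $\Phi_0(s)=\sum_{|k|>2\ell}\lambda_kK(s-k)$. By (T), \eqref{core} and \eqref{far}, on $(-\ell,\ell)$ we have $\gamma=\Phi_0+o(\eps)$ and $|\Phi_0'|\le(D_\eta+C\eta+o(1))\eps^2$. Hence
\begin{equation}\label{lin}
|\gamma(s)|\le|\Phi_0(0)|+(D_\eta+C\eta)\eps^2|s|+o(\eps).
\end{equation}

Suppose that $w$ is odd. Fix $D<1/\T$, and require that the parts of $D_\eta$ with $k>0$ and with $k<0$ both be less than $D/2$. As the minimizer is even, the cost is bounded as before. Conditionally on these requirements and \eqref{core}, $\Phi_0(0)$ is the difference of two bounded i.i.d.\ variables. Cutting their range into intervals of length $\eps^2$, we see that $|\Phi_0(0)|\le\eps^2$ with conditional probability at least $c\eps^2$. By \eqref{lin}, $\eps^{-2}e(\ell)$ is then at most the first Dirichlet eigenvalue of $-\frac{d^2}{dx^2}+\T^2(D+C\eta)^2x^2$ on $(-B,B)$, up to $o(1)$. This is less than $1$ for large $B$ and small $\eta$, and we conclude as before.

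For general $w$ in case (ii), reserve the sites $R\le|k|<2R$. Impose $\lambda_k\le\eta^2$ at all other sites with $\eta R<|k|\le R/\eta$. The unreserved sites then contribute at most $C\eta^{\alpha-1}R^{1-\alpha}$ to $|\Phi_0(0)|$. Now add the terms $\lambda_kK(-k)+\lambda_{-k}K(k)$, $R\le k<2R$, one at a time. Each is $O(R^{-\alpha})$. Since $c_+c_-<0$, each has a prescribed sign and modulus at least $cR^{-\alpha}$ with probability at least $c$, where $c>0$ is independent of $\eta$. Require every term to be of this kind, with sign opposite to the current sum. For small $\eta$, the final sum $\Phi_0(0)$ is $O(R^{-\alpha})=O(\eps^2)$. By \eqref{lin}, $e(\ell)\le C\eps^2$ with probability at least $e^{-CR}$.
\end{proof}

\subsection{Single-site twisting of slow decay: two-sided couplings}

For $a\in\mathcal A$ set
\[
b_a(v):=a(1/v)K(-1/v)v^{-2},\qquad\text{so that}\quad|b_a(v)|\le C|v|^{\alpha-2}.
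\]
Let $\mathcal G$ consist of those $a$ for which $\hat b_a$ vanishes on $(-1,1)$. Equivalently,
\begin{equation}\label{gap}
\int a(y)K(-y)h(1/y)dy=0\quad\text{whenever }\hat h\in C_0^\infty(-1,1).
\end{equation}
The set $\mathcal G$ is closed and convex, and contains $0$. Define $\cS:=\min_{\mathcal G}\cI$.

\begin{theorem}\label{two}
Let $1<\alpha<2$, let $P_0$ be two-sided, and assume {\rm (T)} with $c_+c_-\ne0$. Then $\cS<\infty$, and $\cS=0$ if and only if $\bar\lambda=0$. Under {\rm (G)} we have $\varkappa=\frac12$. If {\rm (N$_1$)} holds and $G$ is slowly varying, then
\[
\ln\cN(E)\sim-E^{-1/2}\Big(\pi G(\sqrt E)+\Big(1-\frac\alpha2\Big)\cS\,|\ln E|\Big).
\]
\end{theorem}

We begin with the statements about $\cS$. Call $a$ {\em interior} if its values lie in a compact subset of $(\lambda^-,\lambda^+)$.

\begin{lemma}\label{S}
Under the hypotheses in the first sentence of Theorem \ref{two}, $\cS$ is finite, and vanishes exactly when $\bar\lambda=0$. For each $\delta>0$ there is an interior $a_*\in\mathcal G$ with $\cI(a_*)\le(1+\delta)\cS$.
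\end{lemma}

\begin{proof}
If $\bar\lambda=0$, take $a_*=0$. Otherwise $b_{\bar\lambda}$ is homogeneous and non-zero, so its Fourier transform cannot vanish near the origin. Hence $\cS>0$.

Take real Schwartz functions $\zeta,\zeta_1$ with $\hat\zeta=1$ and $\hat\zeta_1=0$ on $[-1,1]$, and $\zeta_1(0)=1$. For small $r$ let
\[
b_1=b_{\bar\lambda}{\bf 1}_{(-r,r)},\qquad b_2=b_1*\zeta-(b_1*\zeta)(0)\,\zeta_1 .
\]
The Fourier transform of $b_1-b_2$ vanishes on $[-1,1]$. Since $\|b_1\|_{{\rm L}^1}=O(r^{\alpha-1})$, we have $|b_2(v)|\le Cr^{\alpha-1}\min\{|v|,|v|^{-1}\}$. Thus $b_1-b_2=b_{a_0}$, where
\[
a_0(y)=\bar\lambda{\bf 1}_{\{|y|>1/r\}}+O\big(r^{\alpha-1}\min\{1,|y|^{-1}\}\big).
\]
For small $r$, $a_0$ is an interior element of $\mathcal G$ with $\cI(a_0)<\infty$. Let $a_*$ be a convex combination of a minimizer and $a_0$, with a small positive weight on $a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
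The substitution $x=\tanh t$, $y=\coth v$ gives $x-y=-\cosh(t-v)/(\cosh t\sinh v)$. It turns $\Psi_a$ into a convolution:
\begin{equation}\label{conv}
\Psi_a(\tanh t)=\cosh^\alpha t\,(\sech^\alpha*\,\tilde b_a)(t),\qquad
\tilde b_a(v):=\frac{a(\coth v)K(-1/\sinh v)}{\sinh^2v}.
\end{equation}
Here $\tilde b_a\in{\rm L}^1(\R)$. By Stirling's formula, the Fourier transform of $\sech^\alpha$ satisfies
\begin{equation}\label{sech}
\frac{2^{\alpha-1}}{\Gamma(\alpha)}\Big|\Gamma\Big(\frac{\alpha+i\xi}2\Big)\Big|^2\ge ce^{-\pi|\xi|/2}.
\end{equation}
Throughout the proof, $R=(2-\alpha)\eps^{-1}|\ln\eps|$.

{\em Step 1: the upper bound.} Assume (N$_1$). We show that the limit profile $a$, at scale $R$, of any low sequence lies in $\mathcal G$. Let $\supp\hat h\subset[-\tau,\tau]$ with $\tau<1$. Choose a compact interval $I\subset J'\Subset J$ with $|I|>\pi\tau$, and write $I/\eps=[s_0-L,s_0+L]$.

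Near $I/\eps$ we have $|\Phi'|=O(\eps^\alpha)$. Hence \eqref{split} and (c), with $\int\phi=1$, give $\int_{I/\eps}\Phi^2=O(\eps)$. For $k=\lfloor s_0+Ly\rfloor$, let $a^\sharp(y)=\lambda_k$ if $k\notin J'/\eps$, and $a^\sharp(y)=0$ otherwise. This function vanishes for $|y|\le1+c$, and
\[
\Phi(s_0+Lx)=L^{1-\alpha}\Psi_{a^\sharp}(x)+O(L^{-\alpha}),\qquad|x|<1 .
\]
So $\|\Psi_{a^\sharp}\|_{{\rm L}^2(-1,1)}=O(\eps^{2-\alpha})$. By \eqref{conv} and the Cauchy--Schwarz inequality, since $\alpha>1$,
\[
\|\sech^\alpha*\,\tilde b_{a^\sharp}\|_{{\rm L}^1}=\int_{-1}^1|\Psi_{a^\sharp}(x)|(1-x^2)^{\frac\alpha2-1}dx=O(\eps^{2-\alpha}).
\]
By \eqref{sech}, the Fourier transform of $\tilde b_{a^\sharp}$ is $O(\eps^{2-\alpha}e^{\pi|\xi|/2})$. With $\sigma=R/L=2(2-\alpha)|\ln\eps|/|I|$, we conclude that
\[
\sigma^{\alpha-1}\int\tilde b_{a^\sharp}(v)h(\sigma v)dv=O\big(\sigma^{\alpha-1}\eps^{(2-\alpha)(1-\pi\tau/|I|)}\big)\to0 .
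\]
Substituting $\coth v=\sigma z$, we rewrite the left-hand side as
\[
\int_{|\sigma z|>1+c}a^\sharp(\sigma z)K(-z)\big(1-(\sigma z)^{-2}\big)^{-\alpha/2}h\big(\sigma\arcoth(\sigma z)\big)dz .
\]
Since $\eps R\to\infty$, we have $a^\sharp(\sigma\,\cdot)\to a$ in $\mathcal A$. The rest of the integrand tends to $K(-z)h(1/z)$ in ${\rm L}^1$. Indeed, $|\sigma\arcoth(\sigma z)|\ge1/|z|$, so it is dominated by $C|z|^{-\alpha}\min\{1,z^2\}$. This proves \eqref{gap}.

Let $A_\eps^{\rm out}$ be the compact set of configurations which agree with an element of $A_\eps$ at all sites $|k|>B/\eps$. It has the same limit profiles as $A_\eps$, so $\limsup R^{-1}\ln\PP(A_\eps^{\rm out})\le-\cS$ by \eqref{ld}. Now $A_\eps\subset A_\eps^{\rm in}\cap A_\eps^{\rm out}$, and these two events are independent. Corollary \ref{inner} gives the asserted upper bound.

{\em Step 2: a screening profile.} Neither (N$_1$) nor any condition on $G$ is used in Steps 2 and 3. Let $\ell,L$ now be as in \eqref{O}, and $a_*$ as in Lemma \ref{S}. Put $\sigma=(1+\delta)\frac2\pi(2-\alpha)\ln L$. Define $a(y)$ for $|y|>1$ by
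\[
a(\coth v)=q(v)\,a_*\Big(\frac1{\sigma v}\Big),\qquad q(v)=e^{-v^2}\Big(\frac{\sinh v}v\Big)^{2-\alpha}\in(0,1].
\]
Then $a$ is interior, uniformly in $\eps$, and $\tilde b_a(v)=\sigma^{2-\alpha}e^{-v^2}b_{a_*}(\sigma v)$. By \eqref{conv},
\[
\Psi_a(\tanh t)=\cosh^\alpha t\int H_t(v)\,\sigma^{2-\alpha}b_{a_*}(\sigma v)dv,\qquad H_t(v)=e^{-v^2}\sech^\alpha(t-v).
\]
The function $H_t$ is analytic for $|{\rm Im}\,v|<\pi/2$. Fix $\rho<\pi/2$ with $(1+\delta)\rho>\pi/2$. A shift of contour shows that $\hat H_t$ and its first two derivatives are $O(e^{-\rho|\xi|})$, uniformly in $t$.

Since $a_*\in\mathcal G$, the integral does not change if we multiply $\hat H_t$ by a smooth cut-off equal to $0$ for $|\xi|\le\sigma-2$ and to $1$ for $|\xi|\ge\sigma-1$. This replaces $H_t$ by a function which is $O(e^{-\rho\sigma}(1+v^2)^{-1})$. As $\sigma^{2-\alpha}|b_{a_*}(\sigma v)|\le C|v|^{\alpha-2}$, we get
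\[
\Psi_a(x)=O(e^{-\rho\sigma})=o(L^{\alpha-2}),\qquad|x|\le(1+\delta)^{-1}.
\]
Moreover, by convexity of $\Lambda^*$,
\[
\int_{|y|>1}\Lambda^*(a)\le\sigma\cI(a_*)+\Lambda^*(0)\int\frac{1-q(v)}{\sinh^2v}dv\le(1+2\delta)\sigma\cS
\]
for small $\eps$; if $\bar\lambda=0$, all terms vanish.

Let $a_k$ be the mean of $a(\cdot/L)$ over $[k-1,k]$ for $k>L$, and over $[k,k+1]$ for $k<-L$. Then, uniformly for $|s|\le\ell$,
\begin{equation}\label{det}
\sum_{|k|>L}a_kK(s-k)=L^{1-\alpha}\Psi_a(s/L)+O(L^{-\alpha})=o(\eps).
\end{equation}
By Jensen's inequality, $\sum\Lambda^*(a_k)\le(1+2\delta)L\sigma\cS$.

{\em Step 3: control of the fluctuations.} Independent couplings with means $a_k$ would fluctuate too much when $\alpha\le\frac32$. We therefore add a restoring drift, in the spirit of the self-balancing walk of \cite{als}. Let $\vartheta=L^{(1-\alpha)/2}$, and $S_k=\sum_{L<j\le k}(\lambda_j-a_j)$ for $k\ge L$. Define a measure $\tilde\PP$ recursively. Given $\lambda_{L+1},\dots,\lambda_{k-1}$, the law of $\lambda_k$ is the exponential tilt of $P_0$ with mean
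\[
z_k=a_k-\vartheta Lk^{-1}\,{\rm sgn}\,S_{k-1}.
\]
Do the same, independently, for $k<-L$.

On compact subsets of $(\lambda^-,\lambda^+)$ we have $\Lambda^*(x+z)\le(1+\delta)\Lambda^*(x)+C_\delta z^2$. By the chain rule, the relative entropy of $\tilde\PP$ with respect to $\PP$ is
\[
\mathcal H=\sum_{|k|>L}\tilde\EE\Lambda^*(z_k)\le(1+\delta)\sum\Lambda^*(a_k)+C_\delta\vartheta^2L\le(1+C\delta)R\cS+o(1/\eps).
\]

Next, $\tilde\EE S_k^2-\tilde\EE S_{k-1}^2\le-2\vartheta Lk^{-1}\tilde\EE|S_{k-1}|+C$. Multiply by $k^{-\alpha}$ and sum over $L<k\le n$. The left-hand side is non-negative, because the weights decrease and $S_L=0$. Therefore
\[
\sum_{k>L}k^{-\alpha-1}\tilde\EE|S_k|\le CL^{-\alpha}/\vartheta=o(\eps).
\]
Summation by parts gives, for $|s|\le\ell$,
\[
\Big|\sum_{k>L}(\lambda_k-a_k)K(s-k)\Big|\le C_\delta\sum_{k>L}k^{-\alpha-1}|S_k|,
\]
and similarly for $k<-L$. With \eqref{det}, (T) and Markov's inequality, this shows that $\tilde\PP(O_\eps)\to1$. The entropy inequality now yields
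\[
\ln\PP(O_\eps)\ge-\frac{\mathcal H+\ln2}{\tilde\PP(O_\eps)}\ge-(1+C\delta)R\cS-o(1/\eps).
\]

Insert this into \eqref{lower}. Under (G), the resulting bound and Theorem \ref{short} (i) give $\varkappa=\frac12$. For slowly varying $G$, letting $\delta\downarrow0$ gives the lower bound which matches Step 1.
\end{proof}

{\em Remark}: The IDS of $-\frac{d^2}{ds^2}+\T^2\gamma^2$ does not exceed $\cN$, and all our lower bounds were obtained through \eqref{trial}. Hence the theorems of this section also hold for that operator, and they sharpen \cite{kr} in dimension one.

\end{document}
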